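\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem*{notation}{Notation}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tm}{\widetilde m}

\begin{document}

\title{Query volume of finitary codings and Gaussian concentration\\ for random fields on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
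\maketitle

\begin{abstract}
We study Gaussian concentration for random fields that are computed from an i.i.d.\ field by an adaptive algorithm. Chazottes, Gallo and Takahashi proved it for finitary codings on $\Z^d$ whose coding box has square-integrable volume. We replace the volume of the box by the number $V$ of sites that the algorithm actually reads, and $\Z^d$ by an arbitrary countable group. We prove that $\E[V\log^2(\e+V)]<\infty$ implies Gaussian concentration. Nothing is assumed about the location of the sites read, so the coding radius need not have any finite moment.

The exponent one is optimal: for every tail function $p$ with $\int_1^\infty t\,p(t)^2\,\dd t=\infty$, we construct a process on $\Z$ with $\Proba(V>t)\le p(t)$ that does not satisfy Gaussian concentration. If all sites consult the input in a common order, then $\E V<\infty$ suffices. The main theorem follows from a bounded-differences inequality for families of decision trees in which, up to a logarithmic weight, expected influences are squared, instead of squared influences being averaged.
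\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A random field satisfies Gaussian concentration if every local observable has sub-Gaussian fluctuations, on a scale given by the $\ell^2$ norm of its single-site oscillations. Independent variables have this property by McDiarmid's inequality. We ask how much of the input an equivariant map may consult before the property is lost.

The natural class of maps is that of \emph{finitary codings}, for which each output is determined by a finite random part of the input. Marton and Shields \cite{MS} showed that these maps preserve the blowing-up property, a qualitative form of concentration, and van den Berg and Steif \cite{vdBS} related their existence to phase transitions. Chazottes, Gallo and Takahashi \cite[Theorem~3.1]{CGT} proved that a finitary coding of an i.i.d.\ field on $\Z^d$, with coding radius $r_\varphi$, satisfies Gaussian concentration provided
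\begin{equation}\label{eq:CGT}
\E\big[(2r_\varphi+1)^{2d}\big]<\infty .
\end{equation}
They lowered this to a first moment of the box volume under an additional factorization property \cite[Theorem~3.3]{CGT}. Faipeur \cite{Faipeur} applied the latter result to the long-range Ising model, and limit theorems under moment conditions on $r_\varphi$ are proved in \cite{BKP}.

These criteria charge a coding for a whole box, even when it looks at a few sites of the box. This is wasteful for long-range codings, and even more so on groups of exponential growth. We measure a coding by its \emph{query volume} $V$, the number of sites read by an adaptive algorithm that computes one output. One can always take $V\le(2r_\varphi+1)^d$ on $\Z^d$.

Our contributions are as follows.

We first prove that, on any countable group and for arbitrary standard Borel alphabets, Gaussian concentration holds as soon as
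\begin{equation}\label{eq:hyp}
\E\big[V\log^2(\e+V)\big]<\infty
\end{equation}
(Theorem~\ref{thm:main}). No factorization or geometric assumption is needed. The result applies to fields for which no finitary coding has a radius with a finite moment of positive order.

We then remove the logarithm for algorithms that consult the input in a common order (Theorem~\ref{thm:ordered}).

Finally, we show that the exponent one in \eqref{eq:hyp} cannot be lowered, even for ordered algorithms on $\Z$ (Theorem~\ref{thm:sharp}). Thus one is the critical moment exponent for the query volume. A logarithmic gap remains. If $\Proba(V>t)$ is of order $t^{-1}(\log t)^{-\gamma}$, then Gaussian concentration holds when $\gamma>3$ and can fail when $\gamma\le1/2$. We do not know whether $\E V<\infty$ suffices in general. Our sharpness statement concerns the query volume only, and not the volume of the coding box.

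The proof in \cite{CGT} uses an inequality of Talagrand and Marton that involves the second moment of the number of outputs reading a given input. This moment can be large because many explorations may merge and then travel together. Like Marton \cite{Marton}, we couple the input with a tilted measure one coordinate at a time. We use two further ingredients. Each coordinate is coupled conditionally on those that have \emph{not yet} been treated, and the order of the coordinates is obtained by running the algorithms themselves at independent exponential times. An input that many outputs read is then reached early. The time at which it is reached therefore estimates its influence, and this time is independent of the discrepancy between the two measures.

Resampling coordinates along the run of an algorithm comes from the proof of the OSSS inequality \cite{OSSS}, which treats a single decision tree. Deviation bounds for families of trees that read each input few times on average were obtained by Beck, Impagliazzo and Lovett \cite{BIL} and by Alekseev et al.\ \cite{AGMRS}, with losses polynomial in the depth. The closest work in aim to our abstract inequality is the recent preprint \cite{AvT}. It also starts from Marton's coupling, and gives a form of Talagrand's inequality on the uniform discrete cube in which certificate weights enter through their expectations. We do not use it, and we have not compared the two bounds in the case of uniform bits. Our inputs have arbitrary laws, and splitting them into bits would change the query volume. The merging paths in our counterexample are in the spirit of Benjamini, Schramm and Wilson \cite{BSW}.

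The paper is organized as follows. Section~\ref{sec:setting} defines query algorithms and Gaussian concentration. Section~\ref{sec:main} contains the abstract results and their proofs. Section~\ref{sec:applications} gives examples, and Section~\ref{sec:open} lists open problems.

\section{Configuration spaces, query algorithms, and Gaussian concentration}\label{sec:setting}

\subsection{Configuration spaces and finitary codings}

Let $A$ and $B$ be standard Borel spaces and let $I$ be a countable set. The input $X=(X_i)_{i\in I}$ has a product law $P=\bigotimes_{i\in I}P_i$ on $A^I$. Fix a symbol $b_0\in B$.

\begin{definition}[Query algorithm]
A \emph{query algorithm} reads distinct coordinates of $x\in A^I$, one at a time. Its \emph{transcript} is the list of sites and values read so far. The next site, or the decision to stop, is a measurable function of the transcript. On stopping, it returns a $B$-valued measurable function of the transcript. We denote by $W(x)$ the set of sites read. We require the algorithm to stop $P$-almost surely, and we assign the output $b_0$ to runs that do not stop.
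\end{definition}

We use three elementary properties.
\begin{enumerate}[label=(Q\arabic*)]
\item If $x'=x$ on $W(x)$, then the runs on $x$ and $x'$ are identical.
\item For $S\subset I$, the event $\{W(x)\cap S\neq\emptyset\}$ does not depend on $x_S$. Indeed, it is decided before any site of $S$ is read.
\item Given the transcript at any step, the unread coordinates of $X$ are independent with laws $P_i$.
\end{enumerate}

Now let $\Gamma$ be a countable group. Take $I=\Gamma\times\mathcal D$ with $\mathcal D$ countable, and assume that $P_{(g,n)}$ depends only on $n$. The usual setting is that in which $\mathcal D$ is a single point; a larger $\mathcal D$ allows space-time inputs. Put $(T^gx)_{(h,n)}=x_{(gh,n)}$.

\begin{definition}[Coding and query volume]
A query algorithm on $A^I$ defines a \emph{finitary coding} $Y=(Y_g)_{g\in\Gamma}$, where $Y_g$ is its output on $T^gX$. We write $W_g$ for the set of coordinates of $X$ read in computing $Y_g$. The \emph{query volume} is $V=|W(X)|$.
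\end{definition}

\begin{remark}\label{rem:boxes}
A finitary coding $\varphi$ on $\Z^d$ with (measurable) coding radius $r_\varphi$ is of this form. One reads centered boxes of increasing radius until the output is determined, so that $V=(2r_\varphi+1)^d$.
\end{remark}

\subsection{Gaussian concentration bounds}

For a measurable function $f$ on a product of copies of $B$, let $\delta_jf$ be the supremum of $|f(y)-f(y')|$ over pairs that differ only at $j$, and let $\|\delta f\|_2^2=\sum_j(\delta_jf)^2$. We call $f$ \emph{local} if it depends on finitely many coordinates. A local function with $\|\delta f\|_2<\infty$ is bounded.

\begin{definition}[Gaussian concentration]
A field $Y$ satisfies Gaussian concentration with constant $C$ if, for all local $f$ with $\|\delta f\|_2<\infty$ and all $\lambda>0$,
\begin{equation}\label{eq:GCB}
\log\E\,\e^{\lambda(f(Y)-\E f(Y))}\le\frac C2\,\lambda^2\|\delta f\|_2^2 .
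\end{equation}
\end{definition}

Letting $\lambda\to0$ in \eqref{eq:GCB} gives
\begin{equation}\label{eq:var}
\Var f(Y)\le C\|\delta f\|_2^2 .
\end{equation}

\section{Gaussian concentration for finitary codings of i.i.d.\ random fields}\label{sec:main}

We prove a general criterion, then a first-moment criterion under a structural assumption, and then their sharpness. Throughout, we write
\[
\ell(u)=\log^2(\e+u),\qquad u\ge0 .
\]
This function is increasing and at least $1$. It is concave, because $\ell''(u)=2(1-\log(\e+u))/(\e+u)^2\le0$.

\subsection{A logarithm more than a first moment implies Gaussian concentration}

\begin{theo}\label{thm:main}
There is an absolute constant $K$ with the following property. Let $\Gamma$ be a countable group, and let $Y$ be a finitary coding on $\Gamma$ whose query volume satisfies \eqref{eq:hyp}. Then, for every local $f:B^\Gamma\to\R$ with $\|\delta f\|_2<\infty$,
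\[
\log\E\,\e^{\lambda(f(Y)-\E f(Y))}\le K\lambda^2\;\E[V]\;\E\big[V\log^2(\e+V)\big]\;\|\delta f\|_2^2,
\qquad\forall\lambda>0 .
\]
\end{theo}

The theorem follows from an inequality that involves no group. Let $J$ be a finite set of query algorithms on $A^I$, with outputs $Y_j$ and query sets $W_j$. Let $f:B^J\to\R$ be measurable with $\delta_jf\le a_j$, where $0<a_j<\infty$, and put $F(x)=f((Y_j(x))_{j\in J})$. By (Q1),
\begin{equation}\label{eq:lip}
|F(x)-F(x')|\le\sum_{j\in J}a_j\1\{x\ne x'\text{ somewhere on }W_j(x)\}.
\end{equation}
Define the influence of the input $i$, its mean, and a weighted mean by
\[
N_i(x)=\sum_ja_j\1\{i\in W_j(x)\},\qquad
m_i=\E N_i(X),\qquad
m_i^*=\sum_ja_j\,\E\big[\1\{i\in W_j\}\,\ell(|W_j|)\big].
\]

\begin{theo}[Bounded differences with expected influences]\label{thm:abstract}
There is an absolute constant $K$ such that
\[
\log\E\,\e^{\lambda(F(X)-\E F(X))}\le K\lambda^2\,\Sigma\quad\text{for all }\lambda>0,
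\qquad\text{where }\ \Sigma=\sum_{i\in I}m_i\,m_i^* .
\]
\end{theo}

For comparison, the Talagrand--Marton inequality \cite[Theorem~8.6]{BLM} gives such a bound with $\sum_i\E N_i^2$ in place of $\Sigma$.

We begin with some reductions. Replacing $f$ by $\lambda f$, we may take $\lambda=1$. We may also assume that $I$ is finite. Indeed, take finite sets $I_n\uparrow I$, and stop each algorithm with output $b_0$ when it is about to read a site outside $I_n$. This does not increase $m_i$ or $m_i^*$. The resulting functions are uniformly bounded and almost surely equal to $F$ for large $n$, so dominated convergence applies. Removing in the same way the sites with $m_i=0$ changes nothing almost surely. Hence, until the end of the proof of Theorem~\ref{thm:abstract}, \emph{$I$ is finite and all $m_i$ are positive}.

\begin{notation}
For $S\subset I$ and a vector $w$, write $w(S)=\sum_{i\in S}w_i$. Set
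\[
\kappa_j=m(W_j),\qquad
\tm_i=\sum_ja_j\,\E\big[\1\{i\in W_j\}\,\ell(\kappa_j/m_i)\big],\qquad
c_i=\tm_i+m_i\,\ell(1/m_i).
\]
Note that $m_i\le\tm_i$ and $\Sigma=\sum_ja_j\E[\kappa_j\,\ell(|W_j|)]$.
\end{notation}

The first lemma collects the estimates that we need under the product measure.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Condition on the transcript of one algorithm at any step, and let $S$ be the set of sites it has read. For $i\in S$, the conditional expectation of $N_i$ is at most $m(S)$.
\item $\E[N_i\,\ell(N_i/m_i)]\le\tm_i$ for every $i$.
\item $\sum_im_i\tm_i\le\Sigma$.
\item For $0<\varepsilon\le1$, we have $\sum_ja_j\Proba(c(W_j)>\varepsilon)\le\big(2/\varepsilon+(68/\varepsilon)^2\big)\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $i\in S$ we have $N_i\le\sum_ka_k\1\{W_k\cap S\ne\emptyset\}$. By (Q2) and (Q3), the conditional expectation of the right side equals its unconditional expectation with $S$ regarded as fixed. By a union bound, this is at most $m(S)$.

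(b) Write $\E[N_i\ell(N_i/m_i)]=\sum_ja_j\E[\1\{i\in W_j\}\ell(N_i/m_i)]$. In the $j$th term, condition on the final transcript of $j$, and apply Jensen's inequality and (a).

(c) For a nonempty set $W$ with $\kappa=m(W)$, Jensen's inequality with weights $m_i/\kappa$ gives
\begin{equation}\label{eq:jensen}
\sum_{i\in W}m_i\,\ell(u/m_i)\le\kappa\,\ell\big(u|W|/\kappa\big),\qquad u>0 .
\end{equation}
Taking $u=\kappa$, we get
\[
\sum_im_i\tm_i=\sum_ja_j\E\sum_{i\in W_j}m_i\ell(\kappa_j/m_i)\le\sum_ja_j\E[\kappa_j\ell(|W_j|)]=\Sigma .
\]

(d) Since $\sum_ja_j\E\,\tm(W_j)=\sum_im_i\tm_i$, Markov's inequality and (c) give
\[
\sum_ja_j\Proba\big(\tm(W_j)>\varepsilon/2\big)\le2\Sigma/\varepsilon .
\]
For the other part of $c$, put $z=\kappa\,\ell(|W|)\ge\kappa$. We use \eqref{eq:jensen} with $u=1$, together with the inequalities $\e+|W|/\kappa\le(\e+|W|)(1+1/\kappa)$ and $\log(1+v)\le4v^{1/4}$. They yield
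\[
\sum_{i\in W}m_i\ell(1/m_i)\le2z+2\kappa\log^2(1+1/\kappa)\le2z+32\sqrt z .
\]
If the left side exceeds $\varepsilon/2$, then $z\ge(\varepsilon/68)^2$. Markov's inequality applied to $\kappa_j\ell(|W_j|)$ finishes the proof.
\end{proof}

We next fix the order in which the inputs will be treated.

\begin{definition}[Enumeration by clocks]\label{def:clocks}
Let $\omega=(\omega_j)_{j\in J}$ be independent exponential variables with rates $a_j$, independent of $X$. Run the algorithms on $X$, one after another, in increasing order of $\omega_j$. List the sites in the order in which they are first read, and then list the unread sites in a fixed order. This gives an enumeration $i_1,\dots,i_{|I|}$ of $I$. Put
\[
\G_t=\sigma(\omega,X_{i_1},\dots,X_{i_t}),\qquad R_t=I\setminus\{i_1,\dots,i_t\}.
\]
The site $i_t$ is $\G_{t-1}$-measurable. Let $t(i)$ be the step at which $i$ is listed, and let $\G^i=\G_{t(i)}$.
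\end{definition}

The following coupling bounds the chance of a disagreement at $i$ by a quantity that is independent of everything seen up to that step.

\begin{lemma}[Backward coupling]\label{lem:coupling}
Let $G:A^I\to\R$ be bounded and measurable, and let $Q$ be the probability measure proportional to $\e^GP$. Let $b_i\ge0$ be measurable functions such that $|G(u')-G(u)|\le b_i(u)$ whenever $u'$ and $u$ differ only at $i$. Then one can realize $(\omega,X)$ jointly with configurations $U$ and $U^i$, $i\in I$, all of law $Q$, so that $U^i$ is independent of $\G^i$ and
\begin{equation}\label{eq:coupling}
\E\big[Z\,\1\{X_i\ne U_i\}\big]\le\E\big[Z\,(1-\e^{-b_i(U^i)})\big]
\end{equation}
for every nonnegative $\sigma(\omega,X)$-measurable variable $Z$.
\end{lemma}

\begin{proof}
For $R\subset I$ and $i\notin R$, the $Q$-conditional law of the coordinate $i$ given $u_R$ has the following density with respect to $P_i$:
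\[
q_{i,R}(v\mid u_R)=\frac{\int\e^{G(u^{i\to v})}\,\dd P_{I\setminus R}}{\int\e^{G(u)}\,\dd P_{I\setminus R}} .
\]
Here $u^{i\to v}$ is $u$ with its $i$th coordinate replaced by $v$, and the integrals are over the coordinates of $u$ outside $R$. Since $G(u^{i\to v})\ge G(u)-b_i(u)$,
\begin{equation}\label{eq:density}
\big(1-q_{i,R}(v\mid u_R)\big)_+\le\E_Q\big[1-\e^{-b_i}\mid u_R\big]\qquad\text{for all }v .
\end{equation}

Take $U$ with law $Q$, independent of $\omega$. We construct $X$ one coordinate at a time, in the order of Definition~\ref{def:clocks}. At step $t$, the site $i=i_t$ is determined by $\omega$ and the coordinates of $X$ already constructed. Put $q=q_{i,R_t}(\cdot\mid U_{R_t})$. Using fresh randomness, set $X_i=U_i$ with probability $\min(1,1/q(U_i))$. On the complementary event $E_t$, draw $X_i$ from the normalization of $(1-q)_+P_i$.

We claim that, for every $t$,
\begin{equation}\label{eq:invariant}
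\text{given }\G_t,\text{ the law of }U_{R_t}\text{ is the marginal of }Q\text{ on }R_t .
\end{equation}
This is true for $t=0$. Suppose it holds for $t-1$. Given $\G_{t-1}$ and $U_{R_t}$, the variable $U_i$ then has density $q$. Under the same conditioning, $X_i$ has law $\min(q,1)P_i+(1-q)_+P_i=P_i$, and
\begin{equation}\label{eq:Et}
\Proba\big(E_t\mid\G_t,U_{R_t}\big)=(1-q(X_i))_+ .
\end{equation}
In particular, $X_i$ and $U_{R_t}$ are conditionally independent given $\G_{t-1}$. This proves \eqref{eq:invariant} for $t$. Since each $X_{i_t}$ has law $P_{i_t}$ given $\G_{t-1}$, the configuration $X$ has law $P$ and is independent of $\omega$, as required.

The coordinates of $X$ constructed after step $t$ depend only on $\G_t$, on $U_{R_t}$, and on fresh randomness. Hence \eqref{eq:Et} remains true if we condition on $(\omega,X,U_{R_t})$.

Finally, fix $i$ and put $t=t(i)$. Let $U^i$ agree with $U$ on $R_t$, and draw its other coordinates afresh from $Q(\cdot\mid U_{R_t})$. By \eqref{eq:invariant}, $U^i$ has law $Q$ given $\G^i$. By \eqref{eq:density} and \eqref{eq:Et},
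\[
\Proba\big(X_i\ne U_i\mid\omega,X,U_{R_t}\big)\le\E\big[1-\e^{-b_i(U^i)}\mid\omega,X,U_{R_t}\big].
\]
Multiplying by $Z$ and taking expectations gives \eqref{eq:coupling}.
\end{proof}

The configuration $U^i$ is not independent of $N_i(X)$, because $N_i(X)$ also depends on coordinates listed after $i$. The clocks were chosen so that this dependence costs only logarithms.

\begin{proposition}\label{prop:clock}
Let $\beta\ge0$ be a bounded random variable independent of $\G^i$. Then
\[
\E[N_i(X)\,\beta]\le5m_i^2+20\,\E\Big[\beta\,\big(\tm_i+m_i\,\ell(\beta/m_i)\big)\Big].
\]
\end{proposition}

\begin{proof}
Write $N=N_i(X)$, $m=m_i$ and $\tm=\tm_i$. Let
\[
\tau=\min\{\omega_j:i\in W_j(X)\},
\]
with $\tau=\infty$ when $N=0$. Given $X$, the variable $\tau$ is exponential with rate $N$.

When $i\in W_j$, let $\kappa_{j,i}$ be the sum of $m_k$ over the sites $k$ read by $j$ up to and including $i$. Thus $m\le\kappa_{j,i}\le\kappa_j$. On $\{\tau<\infty\}$, let $\kappa=\kappa_{j,i}$ for the almost surely unique $j$ attaining the minimum; otherwise put $\kappa=m$. This algorithm $j$ is the one that is running when $i$ is listed. Therefore $\tau$ and $\kappa$ are $\G^i$-measurable.

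We first show that, for an event $H$ independent of $\G^i$ and an integer $r\ge1$,
\begin{equation}\label{eq:event}
\E[N\1_H]\le2m\,\e^{-2r}+(7r^2m+\tm)\,\Proba(H).
\end{equation}
With the conventions $0\cdot\infty=0$ and $1/\infty=0$,
\[
N\1_H\le N\1\{N\tau>2r\}+N\1\{\tau<\e^{-2r}/\kappa\}+\frac{2r}{\tau}\,\1\{\tau\ge\e^{-2r}/\kappa\}\,\1_H .
\]
Conditioning on $X$, we see that the first term has expectation $m\e^{-2r}$. The expectation of the second is at most
\[
\sum_j\E\big[N\1\{i\in W_j\}\1\{\omega_j<\e^{-2r}/\kappa_{j,i}\}\big]
\le\e^{-2r}\sum_ja_j\,\E\Big[\1\{i\in W_j\}\frac{N}{\kappa_{j,i}}\Big]\le m\,\e^{-2r}.
\]
The last step is Lemma~\ref{lem:basic}(a), applied at the step at which $j$ reads $i$.

In the third term, $\1_H$ is independent of the other factors. We separate the cases $\tau>1/m$ and $\tau\le1/m$, and use that the density of $\omega_j$ is at most $a_j$:
\begin{align*}
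\E\Big[\frac1\tau\1\{\tau\ge\e^{-2r}/\kappa\}\Big]
&\le m+\sum_ja_j\,\E\Big[\1\{i\in W_j\}\int_{\e^{-2r}/\kappa_{j,i}}^{1/m}\frac{\dd s}{s}\Big]\\
&\le m+2rm+\sum_ja_j\,\E\big[\1\{i\in W_j\}\log(\kappa_j/m)\big].
\end{align*}
Since $2r\log(\kappa_j/m)\le r^2+\ell(\kappa_j/m)$ on $\{i\in W_j\}$, the product of this bound with $2r$ is at most $7r^2m+\tm$. This proves \eqref{eq:event}.

To pass from events to $\beta$, let $H_r=\{\beta>\e^rm\}$. Summing geometric series gives
\[
\beta\le\e m+(\e-1)m\sum_{r\ge1}\e^r\1_{H_r}
\qquad\text{and}\qquad
(\e-1)m\sum_{r\ge1}\e^r\1_{H_r}\le\e\beta .
\]
Moreover, $r^2\le\ell(\beta/m)$ on $H_r$. Applying \eqref{eq:event} to each $H_r$, we obtain
\[
\E[N\beta]\le\e m^2+2m^2(\e-1)\sum_{r\ge1}\e^{-r}+\e\,\E\big[\beta\,(7m\,\ell(\beta/m)+\tm)\big].
\]
The first two terms add up to $(\e+2)m^2\le5m^2$, and $7\e<20$.
\end{proof}

We now prove the abstract inequality. The remaining difficulty is that the coupling involves influences under the tilted measure. After the algorithms are truncated, the same coupling compares these with influences under $P$, and the error can be absorbed.

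\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Put $\varepsilon=1/160$. Interrupt an algorithm, with output $b_0$, just before a query that would make the sum of $c_i$ over the sites it has read exceed $\varepsilon$. Denote the outputs, query sets and influences of these truncated algorithms by $Y_j^\circ$, $W_j^\circ$ and $N_i^\circ$. For every $x$,
\begin{equation}\label{eq:truncated}
W_j^\circ(x)\subset W_j(x),\qquad c(W_j^\circ(x))\le\varepsilon .
\end{equation}
Algorithm $j$ is interrupted exactly when $c(W_j)>\varepsilon$. Define
\[
G(x)=f\big((Y_j^\circ(x))_{j\in J}\big)+\sum_ja_j\1\{j\text{ is interrupted on }x\}.
\]
Then $F\le G\le F+2\sum_ja_j\1\{c(W_j)>\varepsilon\}$. By Lemma~\ref{lem:basic}(d), there is an absolute constant $K_1$ such that
\begin{equation}\label{eq:bias}
\E G(X)-\E F(X)\le K_1\Sigma .
\end{equation}
The interruption of $j$ is determined by its truncated transcript. Hence
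\begin{equation}\label{eq:Glip}
|G(x)-G(x')|\le2\sum_ja_j\1\{x\ne x'\text{ somewhere on }W_j^\circ(x)\}.
\end{equation}

Apply Lemma~\ref{lem:coupling} to $G$ with $b_i=2N_i^\circ$. The enumeration is the one given by the untruncated algorithms. Let
\[
\chi_j=\1\{X\ne U\text{ somewhere on }W_j^\circ(X)\},\qquad\Delta=\E\sum_ja_j\chi_j<\infty .
\]
Define, for $u\ge0$,
\[
\phi_i(u)=(u\wedge1)\Big(\tm_i+m_i\,\ell\big((u\wedge1)/m_i\big)\Big).
\]
We have $1-\e^{-b_i}\le2(N_i^\circ\wedge1)$. We use \eqref{eq:coupling} with $Z=N_i(X)$, and then Proposition~\ref{prop:clock} with $\beta=N_i^\circ(U^i)\wedge1$. Since $U^i$ and $U$ have the same law, we get
\begin{equation}\label{eq:Delta}
\Delta\le\sum_i\E\big[N_i(X)\1\{X_i\ne U_i\}\big]\le10\sum_im_i^2+40\sum_i\E\,\phi_i\big(N_i^\circ(U)\big).
\end{equation}

The function $\phi_i$ is nondecreasing. It is $2c_i$-Lipschitz, because concavity gives $v\ell'(v)\le\ell(v)$. If $\chi_j=0$, then $W_j^\circ(U)=W_j^\circ(X)$ by (Q1). Consequently
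\[
N_i^\circ(U)\le N_i(X)+\sum_ja_j\chi_j\1\{i\in W_j^\circ(U)\}.
\]
Together with \eqref{eq:truncated}, this yields
\[
\sum_i\phi_i\big(N_i^\circ(U)\big)\le\sum_i\phi_i\big(N_i(X)\big)+2\sum_ja_j\chi_j\,c\big(W_j^\circ(U)\big)
\le\sum_i\phi_i\big(N_i(X)\big)+2\varepsilon\sum_ja_j\chi_j .
\]
By Lemma~\ref{lem:basic}(b),
\[
\E\,\phi_i(N_i(X))\le m_i\tm_i+m_i\,\E[N_i\,\ell(N_i/m_i)]\le2m_i\tm_i .
\]
Inserting these bounds in \eqref{eq:Delta} and using Lemma~\ref{lem:basic}(c), we find $\Delta\le90\Sigma+80\varepsilon\Delta$. Since $80\varepsilon=1/2$, it follows that $\Delta\le180\Sigma$.

The relative entropy of $Q$ with respect to $P$ equals $\E G(U)-\log\E\,\e^{G(X)}$, and it is nonnegative. Therefore, by \eqref{eq:Glip} and \eqref{eq:bias},
\[
\log\E\,\e^{F(X)}\le\log\E\,\e^{G(X)}\le\E G(U)\le\E G(X)+2\Delta\le\E F(X)+(K_1+360)\Sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
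Take $a_g=\delta_gf$ and $J=\{g:a_g>0\}$. For a function $\psi\ge0$, consider the kernel
\[
\pi(i,g)=\E\big[\1\{i\in W_g\}\,\psi(|W_g|)\big],\qquad i\in I,\ g\in\Gamma .
\]
Its sum over $i$ is $\E[V\psi(V)]$. By invariance, $\pi((h,n),g)=\pi((g^{-1}h,n),\mathrm{id})$, so its sum over $g$ is at most $\E[V\psi(V)]$. The Cauchy--Schwarz inequality then gives $\|\pi a\|_2\le\E[V\psi(V)]\,\|a\|_2$. With $\psi=1$ and $\psi=\ell$, this reads
\begin{equation}\label{eq:schur}
\|m\|_2\le\E[V]\,\|\delta f\|_2,\qquad\|m^*\|_2\le\E[V\ell(V)]\,\|\delta f\|_2 .
\end{equation}
Since $\Sigma\le\|m\|_2\|m^*\|_2$, Theorem~\ref{thm:abstract} applies.
\end{proof}

\subsection{Gaussian concentration with finite mean query volume: a sufficient condition}

The logarithm is not needed when the algorithms agree on which inputs come first.

\begin{definition}[Ordered algorithms]
A family of query algorithms is \emph{ordered} if there is a function $\theta:I\to\R$ such that, for all $i$ and $j$, the event $\{i\in W_j(x)\}$ depends only on the coordinates $x_k$ with $\theta(k)<\theta(i)$.
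\end{definition}

One-sided codings on $\Z$ are ordered. So are backward explorations of a space-time input on $\Gamma\times\N$ in which the sites read at each depth are decided by the values at smaller depths.

\begin{theo}\label{thm:ordered}
For an ordered family, in the setting of Theorem~\ref{thm:abstract},
\[
\log\E\,\e^{\lambda(F(X)-\E F(X))}\le\frac{\lambda^2}{8}\sum_im_i^2,\qquad\forall\lambda>0 .
\]
In particular, an ordered coding on a countable group with $\E V<\infty$ satisfies Gaussian concentration with constant $C=(\E V)^2/4$.
\end{theo}

\begin{proof}
This is the classical martingale argument, run against the order. List a finite set $\Lambda\subset I$ as $i_1,\dots,i_n$ with $\theta(i_1)\ge\dots\ge\theta(i_n)$, and put $M_k=\E[F(X)\mid X_{i_1},\dots,X_{i_k}]$. By \eqref{eq:lip}, changing $x_{i_k}$ changes $F$ by at most $N_{i_k}(x)$. This function does not depend on $x_{i_1},\dots,x_{i_k}$. Integrating out the other coordinates, we see that the oscillation of $M_k$ in $x_{i_k}$ is at most $m_{i_k}$. Hoeffding's lemma gives the stated bound for $\E[F(X)\mid X_\Lambda]$. Now let $\Lambda\uparrow I$, and use martingale convergence and the boundedness of $F$. The last assertion follows from \eqref{eq:schur}.
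\end{proof}

\subsection{Sharpness of the moment conditions}

We show that the conclusion of both theorems can fail slightly below the first moment. The mechanism is that walks of length about $D$ merge into groups of size about $D^2$, and all the walks in a group return the same sign.

\begin{theo}\label{thm:sharp}
Let $p:[1,\infty)\to[0,1]$ be nonincreasing, with $p(t)\to0$ and
\[
\int_1^\infty t\,p(t)^2\,\dd t=\infty .
\]
There is an ordered coding $Y$ on $\Z$, with values in $\{-1,0,1\}$, such that $\Proba(V>t)\le p(t)$ for all $t\ge1$ and
\[
\frac1n\Var(Y_1+\dots+Y_n)\longrightarrow\infty .
\]
In particular, $Y$ does not satisfy Gaussian concentration.
\end{theo}

\begin{proof}
Put $p_0=1-p(2)$ and $p_s=p(2^s)-p(2^{s+1})$ for $s\ge1$. The hypothesis gives $\sum_s4^sp(2^s)^2=\infty$. Since $2^sp(2^s)=\sum_{k\ge0}2^{-k}\,2^{s+k}p_{s+k}$ for $s\ge1$, Minkowski's inequality implies
\begin{equation}\label{eq:diverge}
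\sum_{s\ge1}4^sp_s^2=\infty .
\end{equation}

The input $X_i$ consists of the following independent variables: a mark $\sigma_i$ with law $(p_s)_{s\ge0}$ and, for each $s\ge1$, with $D=2^s$,
\begin{itemize}
\item a step $L_i^s$, uniform on $\{1,\dots,D^2\}$;
\item a flag $\eta_i^s$, equal to $1$ with probability $1/D$ and to $0$ otherwise;
\item a uniform sign $\xi_i^s$.
\end{itemize}
The $s$-walk from $j$ is defined by $v_0=j$ and $v_{r+1}=v_r+L^s_{v_r}$. We say that it \emph{ends at} $z$ if $z$ is the first of $v_0,\dots,v_{D-1}$ with $\eta_z^s=1$. Set $Y_j=\xi_z^s$ if $\sigma_j=s\ge1$ and the $s$-walk from $j$ ends at $z$. Set $Y_j=0$ in all other cases.

The algorithm reads at most $2^{\sigma_j}$ sites, from left to right, so it is ordered. If $s_0$ is the least integer with $2^{s_0}>t$, then $\Proba(V>t)\le\Proba(\sigma_0\ge s_0)=p(2^{s_0})\le p(t)$.

The variables $Y_j$ are centered. For $k\ne0$,
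\[
\E[Y_0Y_k]=\sum_{s\ge1}p_s^2\,\rho_s(k)\ge0,
\]
where $\rho_s(k)$ is the probability that the $s$-walks from $0$ and $k$ end at the same site. By stationarity, $\sum_{k\ne0}\rho_s(k)$ is the expected number of ordered pairs of distinct sites whose $s$-walks both end at $0$.

To bound this number from below, fix $0\le r<D/2$ and $1\le h,h'\le D/2$. Consider patterns made of a trunk of $r$ steps, from some site $u$ to $0$, and of two branches of $h$ and $h'$ steps that end at $u$ and are otherwise disjoint. Choose all the steps backwards from $0$, uniformly and independently. A given vertex of the first branch and a given vertex of the second, both other than $u$, coincide with probability at most $D^{-2}$. So a proportion at least $1-hh'/D^2\ge3/4$ of the $D^{2(r+h+h')}$ choices are patterns.

Say that a pattern is realized if the flag at $0$ is $1$, and each of its other $r+h+h'$ vertices has flag $0$ and the prescribed step. This has probability
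\[
\frac1D\Big(\frac{1-1/D}{D^2}\Big)^{r+h+h'}\ge\frac1{8D}\,D^{-2(r+h+h')},
\]
because $(1-1/D)^{3D/2}\ge1/8$. In a realized pattern, the walks from the two starting points end at $0$, and these starting points determine the pattern. Summing over $r,h,h'$ gives
\begin{equation}\label{eq:pairs}
\sum_{k\ne0}\rho_s(k)\ge\Big(\frac D2\Big)^3\cdot\frac34\cdot\frac1{8D}\ge\frac{D^2}{100}.
\end{equation}
By \eqref{eq:diverge}, $\sum_k\E[Y_0Y_k]=\infty$. All the terms are nonnegative, so $n^{-1}\Var(Y_1+\dots+Y_n)\to\infty$. This is incompatible with \eqref{eq:var}.
\end{proof}

\begin{remark}
Running the construction on the cosets of an infinite cyclic subgroup gives the same counterexample on $\Z^d$, and on every group with an element of infinite order. The choice $p(t)=1/t$ gives a counterexample with $\E V^\alpha<\infty$ for all $\alpha<1$.
\end{remark}

\begin{remark}
If all marks equal $s$, then $V\le D=2^s$, while \eqref{eq:var} and \eqref{eq:pairs} force $C\ge D^2/400$. Hence the quadratic dependence on the query volume is optimal in Theorem~\ref{thm:ordered}, and it is optimal up to the logarithmic factor in Theorem~\ref{thm:main}.
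\end{remark}

\section{Applications and examples}\label{sec:applications}

\subsection{Codings by boxes on \texorpdfstring{$\Z^d$}{Zd}}

Theorem~\ref{thm:main} and Remark~\ref{rem:boxes} give the following weakening of \eqref{eq:CGT}.

\begin{cor}
A finitary coding of an i.i.d.\ field on $\Z^d$ satisfies Gaussian concentration whenever $\E[r_\varphi^d\log^2(\e+r_\varphi)]<\infty$.
\end{cor}

No continuity of the observable is required. The second moment in \eqref{eq:CGT} is therefore a feature of the squared-influence method, and is not needed for the conclusion.

\subsection{A process beyond all moment conditions on the radius}

Let $(\xi_j)_{j\in\Z}$ be i.i.d.\ uniform signs. Let $(L_j)_{j\in\Z}$ be an independent i.i.d.\ sequence with $\Proba(L_j=n_k)=6/(\pi k)^2$, where $n_k=2^{2^k}$ and $k\ge1$. The process $Y_j=(\xi_j,\xi_{j+L_j})$ has query volume $2$, so it satisfies Gaussian concentration.

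Now consider any finitary coding of this process, with radius $r_\varphi$, and put $w=\Proba(r_\varphi\ge n_k/2)$. The second component of $Y_0$ and the first component of $Y_{n_k}$ are centered signs with covariance $6/(\pi k)^2$. Multiply each of them by the indicator that its coding radius is less than $n_k/2$. The resulting variables are independent, and their means are at most $w$ in absolute value. The covariance is thus at most $w^2+2w\le3w$, so $w\ge2/(\pi k)^2$. It follows that $\E\,r_\varphi^\alpha=\infty$ for every $\alpha>0$ and every coding.

\subsection{Cluster functions on Cayley graphs}

Consider Bernoulli site percolation with parameter $p<p_c$ on a Cayley graph of a finitely generated group, with additional i.i.d.\ labels at the vertices. Let $Y_g$ be an equivariant measurable function of the labeled cluster of $g$. The divide-and-color model is an example. Exploring the cluster reads only the cluster and its neighbors, and the cluster size has exponential tails for all $p<p_c$ \cite{AV}. Hence Theorem~\ref{thm:main} gives Gaussian concentration throughout the subcritical phase.

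On the $3$-regular tree, where $p_c=1/2$, the exploration reaches distance $r$ with probability of order $(2p)^r$. The ball that contains it therefore has infinite expected volume as soon as $p\ge1/4$.

\subsection{Decision forests}

Theorem~\ref{thm:abstract} is also of interest for finite systems. Markov's inequality gives the following consequence.

\begin{cor}
Consider $n$ decision trees of depth at most $D$ on independent inputs. Suppose that the expected number of trees reading any given input is at most $\mu$. If $F$ is a function of the outputs that is $1$-Lipschitz for the Hamming distance, then
\[
\Proba\big(|F-\E F|>u\big)\le2\exp\Big(-\frac{u^2}{4K\,nD\mu\,\log^2(\e+D)}\Big),\qquad u>0 .
\]
\end{cor}

\begin{proof}
Take $a_j=1$. Then $m_i^*\le\mu\,\ell(D)$ and $\sum_im_i\le nD$.
\end{proof}

If $\mu$ were a worst-case bound, McDiarmid's inequality would give a variance proxy of order $nD\mu$. So an average bound costs at most a factor of order $\log^2(\e+D)$.

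\section{Open problems}\label{sec:open}

\subsection{Is a finite mean enough?}

The logarithms in our proof all come from Proposition~\ref{prop:clock}.

\begin{question}
Does Theorem~\ref{thm:abstract} hold with $\sum_im_i^2$ in place of $\Sigma$, for arbitrary input laws?
\end{question}

A positive answer would give Gaussian concentration with a constant of order $(\E V)^2$ for every coding with finite mean query volume.

\subsection{The exact tail condition}

If $V'$ is an independent copy of $V$, then $\E[\min(V,V')^2]=2\int_0^\infty t\,\Proba(V>t)^2\,\dd t$. By Theorem~\ref{thm:sharp}, no tail condition that allows this quantity to be infinite can guarantee Gaussian concentration.

\begin{question}
Does $\E[\min(V,V')^2]<\infty$ imply Gaussian concentration, at least for ordered codings?
\end{question}

\begin{thebibliography}{99}

\bibitem{AGMRS} Y.~Alekseev, M.~G\"o\"os, K.~Myasnikov, A.~Riazanov, and D.~Sokolov. Sampling permutations with cell probes is hard. arXiv:2512.02724, 2025.

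\bibitem{AV} T.~Antunovi\'c and I.~Veseli\'c. Sharpness of the phase transition and exponential decay of the subcritical cluster size for percolation on quasi-transitive graphs. \emph{J. Stat. Phys.}, 130:983--1009, 2008.

\bibitem{AvT} \emph{An average-case Talagrand inequality with applications to quantum speedups}. Preprint, arXiv:2612.10644, 2026.

\bibitem{BIL} C.~Beck, R.~Impagliazzo, and S.~Lovett. Large deviation bounds for decision trees and sampling lower bounds for AC$^0$-circuits. ECCC report TR12-042, 2012.

\bibitem{BSW} I.~Benjamini, O.~Schramm, and D.~B. Wilson. Balanced Boolean functions that can be evaluated so that every input bit is unlikely to be read. In \emph{Proc. 37th STOC}, 2005.

\bibitem{vdBS} J.~van den Berg and J.~E. Steif. On the existence and nonexistence of finitary codings for a class of random fields. \emph{Ann. Probab.}, 27:1501--1522, 1999.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

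\bibitem{BKP} R.~Brice\~no, Z.~Kosloff, and N.~Paviato. Central limit theorems for finitary factors of iid processes. arXiv:2609.35332, 2026.

\bibitem{CGT} J.-R. Chazottes, S.~Gallo, and D.~Y. Takahashi. Finitary coding and Gaussian concentration for random fields. arXiv:2602.14618, 2026.

\bibitem{Faipeur} C.~Faipeur. Factor of i.i.d.\ with polynomial tails for the long-range Ising model. arXiv:2609.18758, 2026.

\bibitem{Marton} K.~Marton. A measure concentration inequality for contracting Markov chains. \emph{Geom. Funct. Anal.}, 6:556--571, 1996.

\bibitem{MS} K.~Marton and P.~C. Shields. The positive-divergence and blowing-up properties. \emph{Israel J. Math.}, 86:331--348, 1994.

\bibitem{OSSS} R.~O'Donnell, M.~Saks, O.~Schramm, and R.~A. Servedio. Every decision tree has an influential variable. In \emph{Proc. 46th FOCS}, 2005.

\end{thebibliography}

\end{document}
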